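\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\block}{\mathfrak{S}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eu}{\mathrm{e}}

\title[The EKR Threshold for Spanning Trees]{The Erd\H{o}s--Ko--Rado Threshold for Spanning Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a connected graph on $n$ vertices whose edges all have effective resistance at most $c\log\log n/\log n$, where $c>0$ is an absolute constant. We show that every largest intersecting family of spanning trees of $G$ consists of the trees through one edge together with the trees that contain a cut, and that the latter are a vanishing part of the family. The order $\log\log n/\log n$ is best possible. In particular, for regular expanders and regular edge-transitive graphs the Erd\H{o}s--Ko--Rado phenomenon sets in at degree $\Theta(\log n/\log\log n)$, so it holds for large hypercubes. We also treat $t$-intersecting families and, under a stronger hypothesis, the bases of arbitrary matroids. The threshold lies beyond the reach of the spread lemma, which we replace by a coupling that keeps random spanning trees disjoint without changing their distributions.
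\end{abstract}

\maketitle

\section{Introduction}

Let $G=(V,E)$ be a connected graph on $n\ge3$ vertices, with parallel edges allowed, and let $\T=\T(G)$ be its set of spanning trees. A family $\cF\subseteq\T$ is \emph{$t$-intersecting} if every two of its members share at least $t$ edges, and \emph{intersecting} if this holds with $t=1$. The intersecting families are the independent sets of the graph $\Gamma(G)$ on $\T$ in which edge-disjoint trees are adjacent.

There are two simple sources of intersecting families. The first is the set $\T[e]$ of trees through an edge $e$, whose size is given by a classical theorem (see \cite{LP}).

\begin{theorem}[Kirchhoff]
If each edge of $G$ is a unit resistor, then $|\T[e]|/|\T|$ is the effective resistance between the ends of $e$.
\end{theorem}

\noindent We write $R=R(G)$ for the largest effective resistance of an edge. The second source is the set $\block$ of \emph{blocking} trees, those that contain every edge of some cut of $G$. A blocking tree meets all spanning trees, so $\T[e]\cup\block$ is intersecting.

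Frankl, Hurlbert, Ihringer, Kupavskii, Lindzey, Meagher, and Pantangi~\cite{FHIKLMP} raised the problem of determining the independence number $\alpha(\Gamma(G))$. They solved it for $K_n$ with $n\ge2^{19}$. There the blocking trees are the stars, and the largest intersecting families are the families $\T[e]\cup\block$. They expected similar results for symmetric, dense, and quasi-random graphs. We confirm this for all graphs with small $R$, and we determine, up to a constant factor, how small $R$ has to be.

\subsection{Erd\H{o}s--Ko--Rado Combinatorics}
The Erd\H{o}s--Ko--Rado (EKR) theorem~\cite{EKR} says that, for $m>2k$, a largest intersecting family of $k$-subsets of an $m$-set consists of all those through one point. The following analogues are known for trees.
\begin{itemize}
\item The paper \cite{FHIKLMP} determines the largest $t$-intersecting families in $\T(K_n)$ for $t\le n/(4032\log_2n)$.
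\item Iarovikova and Kupavskii~\cite{IK} extended this to all $t$ when $n$ is large; see also Saengrungkongka~\cite{Sae}.
\item Bruns, Desai, Gavrilyuk, Gomez, and Lindzey~\cite{BDGGL} treated $K_{n,n}$.
\item Person and Schweser~\cite{PS} considered loose spanning hypertrees.
\end{itemize}
The analogue of $\Gamma(G)$ for matroids appears in \cite{LMR}, where its chromatic number is studied.

The main tool in \cite{FHIKLMP,IK} is the spread approximation method of Kupavskii and Zakharov~\cite{KZ}, which rests on the spread lemma of Alweiss, Lovett, Wu, and Zhang~\cite{ALWZ}. That lemma finds two disjoint sets by splitting the ground set at random and finding one set in each half. For spanning trees it requires $R\le c/\log n$, and the logarithm is inherent in the approach: if $G$ is simple and $d$-regular with $d\le0.9\log_2n$, then a random half of $E$ almost always leaves a vertex isolated. We show that the EKR phenomenon survives well past this point.

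\subsection{Main Results}
For a set $K$ of edges, let $\T[K]$ be the set of spanning trees containing $K$, and put $P_t=\max_{|K|=t}|\T[K]|/|\T|$. Thus $P_1=R$. Logarithms are natural unless a base is shown.

\begin{theorem}\label{thm:one}
There is an absolute constant $c>0$ such that the following holds. If $R(G)\le c\log\log n/\log n$, then every largest intersecting family of spanning trees of $G$ equals $\T[e]\cup\block$ for some edge $e$. Moreover,
\[
R\le\frac{\alpha(\Gamma(G))}{|\T|}\le R+R^2 .
\]
\end{theorem}

\noindent No regularity, symmetry, or expansion is assumed. Theorem~\ref{thm:one} follows from the case $t=s=1$ of our main theorem.

\begin{theorem}\label{thm:main}
For all positive integers $t$ and $s$ there is $c>0$ such that the following holds. Suppose that $R=R(G)\le c\log\log n/\log n$ and $P_t\ge R^s$. If $\cF$ is a largest $t$-intersecting family of spanning trees of $G$, then there is a forest $K$ with $t$ edges such that
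\[
\T[K]\subseteq\cF\subseteq\T[K]\cup\block
\qquad\text{and}\qquad
|\cF|\le(1+R)\,|\T[K]| .
\]
\end{theorem}

\noindent The next result shows that the order of the bound on $R$ cannot be improved.

\begin{cor}\label{cor:threshold}
Let $G$ be a connected simple $d$-regular graph on $n$ vertices that is edge-transitive or has second largest eigenvalue at most $d/2$.
\begin{enumerate}[(i)]
\item For each $t$ there is $C_t$ such that the conclusion of Theorem~\ref{thm:main} holds whenever $d\ge C_t\log n/\log\log n$. For $t=1$ it gives $\alpha(\Gamma(G))=O(|\T|/d)$.
\item If $d\le(1-\varepsilon)\log n/\log\log n$ for a fixed $\varepsilon>0$, then $\alpha(\Gamma(G))=(1-o(1))|\T|$ as $n\to\infty$.
\end{enumerate}
\end{cor}

\noindent Part (i) applies, for example, to all large hypercubes, where $d=\log_2n$.

One step of our proof works in every matroid. Combined with the usual spread lemma, it gives a theorem for all matroids, and for growing $t$, at the logarithmic threshold. Here $\T$ denotes the set of bases and $\block$ the set of bases that contain a cocircuit.

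\begin{theorem}\label{thm:matroid}
There is an absolute constant $c>0$ such that the following holds for every matroid of rank $r$ and every $1\le t<r$. Let $p$ be the maximum of $|\T[S\cup\{y\}]|/|\T[S]|$ over independent sets $S$ with $|S|\le t$ and elements $y\notin S$. If $p\log(r/P_t)\le c$, then every largest $t$-intersecting family $\cF$ of bases satisfies $\T[K]\subseteq\cF\subseteq\T[K]\cup\block$ for some independent $t$-set $K$.
\end{theorem}

\noindent For graphs $p=R$. For $K_n$ the hypothesis allows $t$ up to a constant multiple of $n/\log n$, as in \cite{FHIKLMP}.

The main new ingredient is the coupling in Section~\ref{sec:coupling}. It lets two procedures, each drawing many random spanning trees, run so that they almost never use a common edge, while each keeps exactly its own distribution. The coupling succeeds as long as both edge sets are spectrally thin. Section~\ref{sec:thin} deduces thinness from a theorem of Park and Pham~\cite{PP}. Sections~\ref{sec:excluded} and~\ref{sec:pairs} derive from the coupling the two facts that the scheme of \cite{KZ,FHIKLMP} needs, and Section~\ref{sec:proof} completes the proofs.

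\section{Notation and Background}

We identify trees and forests with their edge sets. Let $\mu$ be the uniform measure on $\T$. For $\cF\subseteq\T$ and $X\subseteq E$, put
\[
\cF[X]=\{T\in\cF:X\subseteq T\},\qquad P(X)=\mu(\T[X]),
\]
and, if $X$ is a forest, $\mu(\cF\mid X)=|\cF[X]|/|\T[X]|$. For a function $f$ and a set $Y$ we write $f(Y)=\sum_{y\in Y}f(y)$.

Until Section~\ref{sec:matroid} we write $p=R(G)$ and assume that
\begin{equation}\label{eq:small}
p\le c_0\qquad\text{and}\qquad p\log n\le c_0\log(1/p),
\end{equation}
where $c_0>0$ is sufficiently small in terms of the fixed parameters of the statement at hand. The hypothesis of Theorem~\ref{thm:main} with $c\le c_0/2$ implies \eqref{eq:small}, since it gives $1/p\ge\sqrt{\log n}$.

Let $L$ be the Laplacian of $G$, restricted to the $(n-1)$-dimensional space of vectors with zero sum. Let $b_e$ be the signed incidence vector of the edge $e$, and put $v_e=L^{-1/2}b_e$. Then $\sum_ev_ev_e^{\top}=I$. We use the transfer current theorem in the following form.

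\begin{theorem}[Burton, Pemantle \cite{BP}]\label{thm:BP}
For every $X\subseteq E$ we have $P(X)=\det\big(\langle v_x,v_y\rangle\big)_{x,y\in X}$.
\end{theorem}

For a forest $X$, let $Q_X$ be the orthogonal projection onto $\{v_x:x\in X\}^{\perp}$. Theorem~\ref{thm:BP} gives
\begin{equation}\label{eq:cond}
\frac{P(X\cup\{y\})}{P(X)}=v_y^{\top}Q_Xv_y\le\|v_y\|^2\le p\qquad(y\notin X).
\end{equation}
This ratio does not increase as $X$ grows, and $P(X)\le p^{|X|}$.

A random set $Y$ is \emph{$q$-spread} if $\Pr[U\subseteq Y]\le q^{|U|}$ for all sets $U$. (Our $q$ is the reciprocal of the parameter in \cite{FHIKLMP,KZ}.) The next lemma is the standard first step of a spread approximation.

\begin{lemma}\label{lem:kernel}
Let $\cA\subseteq\T$ have measure $a>0$. There is a forest $X$ such that $|X|\le2\log(1/a)/\log(1/p)$ and $\mu(\cA\mid X)\ge a$, and such that $A\setminus X$ is $\sqrt p$-spread when $A$ is uniform in $\cA[X]$.
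\end{lemma}

\begin{proof}
Take an inclusion-maximal $X$ with $\mu(\cA[X])\ge p^{|X|/2}a$. Maximality gives the spread property. The other two claims follow from $\mu(\cA[X])\le P(X)\le p^{|X|}$.
\end{proof}

\noindent We call such an $X$ a \emph{kernel} of $\cA$.

\section{Spread Sets are Thin}\label{sec:thin}

\begin{defi}
A set $Y\subseteq E$ is \emph{thin} if $\big\|\sum_{y\in Y}v_yv_y^{\top}\big\|\le1/20$, in the operator norm.
\end{defi}

Subsets of thin sets are thin. Harvey and Olver~\cite{HO} used matrix concentration to construct spanning trees for which this norm is $O(p\log n/\log\log n)$. We need thinness for random sets about which only the spread is known. The following theorem reduces this to the case of independent edges.

\begin{theorem}[Park, Pham {\cite[Theorem 1.2]{PP}}]\label{thm:PP}
There is a constant $C_1$ with the following property. Let $\Phi(Y)=\sup_{f}f(Y)$, where $f$ ranges over a collection of non-negative functions on a finite set $E$. Let $W$ contain each element of $E$ independently with probability $q\in(0,1)$, and suppose that $0<\EE\Phi(W)<\infty$. Then there is a family $\mathcal G$ with $\sum_{S\in\mathcal G}q^{|S|}\le1/2$ such that every $Y$ with $\Phi(Y)\ge C_1\EE\Phi(W)$ contains a member of $\mathcal G$.
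\end{theorem}

We also use the matrix Chernoff bound \cite[Theorem 5.1.1]{Tropp}: if $Z$ is a sum of independent positive semidefinite $d\times d$ matrices, each of norm at most $p$, then for all $\theta>0$,
\begin{equation}\label{eq:chernoff}
\EE\|Z\|\le\frac{(\eu^\theta-1)\|\EE Z\|+p\log d}{\theta}.
\end{equation}

\begin{lemma}\label{lem:thin}
Fix $\gamma>0$. Every $p^{\gamma}$-spread random subset of $E$ is thin with probability at least $0.99$.
\end{lemma}

\begin{proof}
Put $q=p^{\gamma/2}$ and
\[
\Phi(Y)=\Big\|\sum_{y\in Y}v_yv_y^{\top}\Big\|=\sup_{\|u\|=1}\sum_{y\in Y}\langle u,v_y\rangle^2 .
\]
By \eqref{eq:chernoff} with $\theta=\log(1/q)$, and then \eqref{eq:small},
\[
\EE\Phi(W)\le\frac{1+p\log n}{\log(1/q)}\le\frac2\gamma\Big(\frac1{\log(1/c_0)}+c_0\Big)\le\frac1{20C_1}.
\]
So every set that is not thin contains a member of the family $\mathcal G$ from Theorem~\ref{thm:PP}. As $\emptyset\notin\mathcal G$, a $q^2$-spread set contains such a member with probability at most $\sum_{S\in\mathcal G}q^{2|S|}\le q/2\le0.01$.
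\end{proof}

\section{A Disjoint Coupling}\label{sec:coupling}

\subsection{Processes}
Let $B$ be a random set of fixed size whose \emph{points} are edges of $G$ or members of a finite set of dummy points. For $S$ with $\Pr[S\subseteq B]>0$, put
\[
m_S(y)=\Pr[\,y\in B\setminus S\mid S\subseteq B\,].
\]
For $U$ disjoint from $S$ with $\Pr[S\cup U\subseteq B]>0$, put
\[
\rho_{S,U}(y)=m_S(y)-m_{S\cup U}(y)\quad(y\notin U),\qquad\rho_{S,U}(y)=0\quad(y\in U).
\]

\begin{defi}
The law of $B$ is \emph{admissible} if $m_\emptyset(y)\le p$ for all $y$ and, for all $S$ and $U$ as above, $\rho_{S,U}\ge0$ and $\rho_{S,U}(Y)\le|U|/20$ for every thin set $Y$.
\end{defi}

We need two examples.

\emph{Trees.} For a forest $X$, let $\mu_X$ be the law of $T\setminus X$, where $T$ is uniform in $\T[X]$. By \eqref{eq:cond}, for $y\notin U$ we have $\rho_{S,U}(y)=v_y^{\top}\Pi v_y$, where $\Pi=Q_{X\cup S}-Q_{X\cup S\cup U}$ is an orthogonal projection of rank $|U|$. Hence $\rho_{S,U}\ge0$, and for thin $Y$,
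\[
\rho_{S,U}(Y)\le\operatorname{tr}\Big(\Pi\sum_{y\in Y}v_yv_y^{\top}\Big)\le|U|/20 .
\]
So $\mu_X$ is admissible.

\emph{Noise.} Put each edge into its own group of $\lceil1/p\rceil$ points, the others being dummies, and choose one point from each group uniformly and independently. Here $\rho_{S,U}$ is non-negative and vanishes outside the $|U|$ groups that meet $U$, so $\rho_{S,U}(E)\le p|U|$. This law is admissible too. It selects edges independently, each with probability at least $p/2$.

For any admissible law, $B$ is $p$-spread and $0\le\rho_{S,U}(y)\le m_S(y)\le p$. Since $|B|$ is fixed, the total mass of $\rho_{S,U}$ is $|U|-m_S(U)$. Therefore
\begin{equation}\label{eq:mass}
\sum_y\rho_{S,U}(y)\le|U|,\qquad\sum_{y\notin Y}\rho_{S,U}(y)\ge\tfrac34|U|\quad\text{for thin }Y .
\end{equation}
Write $\rho_{S,x}$ for $\rho_{S,\{x\}}$, and put $\rho_{S,x}=0$ if $m_S(x)=0$. Then
\begin{equation}\label{eq:sym}
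m_S(x)\,\rho_{S,x}(y)=m_S(y)\,\rho_{S,y}(x).
\end{equation}
Indeed, for distinct $x,y\notin S$, both sides equal $m_S(x)m_S(y)-\Pr[x,y\in B\mid S\subseteq B]$.

\begin{defi}
A \emph{process} writes a sequence of points in \emph{stages}. Before each stage it either halts or names an admissible law, as a function of the sequence written so far. It then draws a fresh sample from that law and writes its points in a uniformly random order. Its \emph{output} is the set of all edges that it writes.
\end{defi}

A \emph{history} $\sigma$ is a possible initial segment of the sequence, and $E(\sigma)$ is the set of edges in it. We call $\sigma$ \emph{thin} if $E(\sigma)$ is thin, and \emph{complete} if the process halts there. Suppose that $\sigma$ is incomplete, that $S$ is the set of points already written in the current stage, and that $j\ge1$ points of this stage remain. Then the next point is $x$ with probability
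\[
a_\sigma(x)=m_S(x)/j .
\]

\subsection{The Coupling}

\begin{theorem}\label{thm:coupling}
Consider two processes with at most $M$ stages each, where $Mp\le1/64$, and with outputs $A$ and $B$. Let $B^\circ$ be the edge set of the second process at the first moment when it is not thin, and let $B^\circ=B$ if there is no such moment. The processes can be coupled so that, conditionally on any complete thin history of the first, $B^\circ$ is disjoint from $A$ and is $8Mp$-spread.
\end{theorem}

Note that $B^\circ=B$ whenever $B^\circ$ is thin. The idea is to couple every step of the first process with every step of the second, so that the density of the coupling is a two-parameter martingale (compare \cite{CW}). When both steps could choose the same edge $e$, we remove the collision by a switching with points that compete with $e$, as measured by $\rho_{S,e}$. Choosing a competitor lowers the future probability of $e$ for the rest of the stage, and this makes the distortions telescope.

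\begin{proof}
Take the dummy points of the two processes to be different. The letter $\sigma$ denotes a history of the first process and $\tau$ a history of the second. Primes refer to the second process.

\smallskip\noindent\emph{Step 1: the scheme.}
We define numbers $\Lambda(\sigma,\tau)\ge0$ recursively. Let $\Lambda(\sigma,\emptyset)$ and $\Lambda(\emptyset,\tau)$ be the probabilities of $\sigma$ and of $\tau$ in the respective processes. When $\Lambda(\sigma,\tau)>0$, put
\[
\alpha_{\sigma,\tau}(x)=\frac{\Lambda(\sigma x,\tau)}{\Lambda(\sigma,\tau)},\qquad
\beta_{\sigma,\tau}(y)=\frac{\Lambda(\sigma,\tau y)}{\Lambda(\sigma,\tau)},
\]
the first if $\sigma$ is incomplete and the second if $\tau$ is incomplete. If both are incomplete, we choose a coupling $\pi_{\sigma,\tau}$ of these two distributions and set
\[
\Lambda(\sigma x,\tau y)=\Lambda(\sigma,\tau)\,\pi_{\sigma,\tau}(x,y).
\]
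If $\Lambda(\sigma,\tau)=0$, we set $\Lambda(\sigma x,\tau y)=0$. In both cases
\[
\sum_x\Lambda(\sigma x,\tau y)=\Lambda(\sigma,\tau y),\qquad\sum_y\Lambda(\sigma x,\tau y)=\Lambda(\sigma x,\tau).
\]
By induction on the total length of $\sigma$ and $\tau$, all the $\alpha_{\sigma,\tau}$ and $\beta_{\sigma,\tau}$ are indeed probability distributions. It also follows that $\Lambda$, restricted to pairs of complete histories, is a coupling of the two processes. Conditionally on a complete history $\sigma$, the second process has transition probabilities $\beta_{\sigma,\tau}$.

If $\sigma$ or $\tau$ is not thin, let $\pi_{\sigma,\tau}$ be the product coupling. For thin $\sigma$ and $\tau$ with $\Lambda(\sigma,\tau)>0$, we maintain the following bounds whenever the distributions in them are defined:
\begin{equation}\label{eq:inv}
\begin{aligned}
\alpha_{\sigma,\tau}&=0\ \text{ on }E(\tau),&\quad\tfrac12a_\sigma&\le\alpha_{\sigma,\tau}\le2a_\sigma\ \text{ off }E(\tau),\\
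\beta_{\sigma,\tau}&=0\ \text{ on }E(\sigma),&\tfrac12a'_\tau&\le\beta_{\sigma,\tau}\le2a'_\tau\ \text{ off }E(\sigma).
\end{aligned}
\end{equation}
Step 2 constructs $\pi_{\sigma,\tau}$ from \eqref{eq:inv}. Step 3 deduces \eqref{eq:inv} from the construction at shorter pairs.

\smallskip\noindent\emph{Step 2: the switching.}
Fix thin incomplete $\sigma$ and $\tau$ satisfying \eqref{eq:inv}. We drop the subscripts that record the histories and their current stages. For $e\in E$ put $w_e=\alpha(e)\beta(e)$. If $w_e>0$, let $\kappa_e$ be the probability distribution proportional to $\rho_e(x)\rho'_e(y)$ on the pairs $(x,y)$ with $x\notin E(\tau)$, $y\notin E(\sigma)$, and $x\ne y$. By \eqref{eq:mass}, the normalizing constant is at least $(3/4)^2-p\ge1/2$. Hence
\begin{equation}\label{eq:kappa}
\kappa_e(x,y)\le2\rho_e(x)\rho'_e(y).
\end{equation}
With $\delta$ denoting a point mass, define
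\[
\pi=\alpha\otimes\beta+\sum_{e:\,w_e>0}\ \sum_{x,y}w_e\kappa_e(x,y)\big(\delta_{(e,y)}+\delta_{(x,e)}-\delta_{(e,e)}-\delta_{(x,y)}\big).
\]
This has marginals $\alpha$ and $\beta$. In each non-zero term the points $e,x,y$ are distinct and $\alpha(x)\beta(y)>0$. So $\pi$ vanishes on the diagonal and off the support of $\alpha\otimes\beta$.

By \eqref{eq:sym} and \eqref{eq:inv}, for $x\notin E(\tau)$ and $y\notin E(\sigma)$ we have
\begin{equation}\label{eq:reverse}
\alpha(e)\rho_e(x)\le4\alpha(x)\rho_x(e),\qquad\beta(e)\rho'_e(y)\le4\beta(y)\rho'_y(e).
\end{equation}
Let $x\ne y$ with $\alpha(x)\beta(y)>0$. We bound the change at $(x,y)$ using \eqref{eq:mass}, \eqref{eq:kappa}, and \eqref{eq:reverse}.
\begin{itemize}
\item The terms with $e=x$ add at most $2\alpha(x)\beta(x)\rho'_x(y)$, which is at most $8\alpha(x)\beta(y)\rho'_y(x)$.
\item The terms with $e=y$ add at most $8\alpha(x)\beta(y)\rho_x(y)$. They occur only if $y\in E\setminus E(\tau)$.
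\item The mass removed is at most $2\sum_e\alpha(e)\beta(e)\rho_e(x)\rho'_e(y)$, which is at most $32\alpha(x)\beta(y)\sum_e\rho_x(e)\rho'_y(e)$.
\end{itemize}
Thus $\zeta(x,y)=\pi(x,y)/(\alpha(x)\beta(y))$ satisfies
\begin{equation}\label{eq:zeta}
\begin{aligned}
\zeta(x,y)&\ge1-32\sum_{e\in E}\rho_x(e)\rho'_y(e),\\
\zeta(x,y)&\le1+8\rho'_y(x)+8\rho_x(y)\,\mathbf 1[y\in E\setminus E(\tau)].
\end{aligned}
\end{equation}
In particular $\zeta\ge1-32p>0$, so $\pi$ is a coupling of $\alpha$ and $\beta$.

\smallskip\noindent\emph{Step 3: the distortions telescope.}
By symmetry it suffices to prove the first line of \eqref{eq:inv}. Write $\tau=y_1\cdots y_k$ and $\tau_i=y_1\cdots y_i$. Every $\tau_i$ is thin. We have $\alpha_{\sigma,\emptyset}=a_\sigma$ and
\[
\alpha_{\sigma,\tau_i}(x)=\pi_{\sigma,\tau_{i-1}}(x,y_i)\big/\beta_{\sigma,\tau_{i-1}}(y_i).
\]
This is zero if $x=y_i$ or $\alpha_{\sigma,\tau_{i-1}}(x)=0$. So $\alpha_{\sigma,\tau}(x)=0$ if $x\in E(\tau)$ or $a_\sigma(x)=0$. For all other $x$,
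\[
\alpha_{\sigma,\tau}(x)=a_\sigma(x)\prod_{i=1}^k\zeta_{\sigma,\tau_{i-1}}(x,y_i).
\]

Let $\rho'_{(i)}$ be the function $\rho'_{y_i}$ at the history $\tau_{i-1}$, and fix a point $z$. During one stage of the second process, $m'_S(z)$ starts at a value at most $p$, stays non-negative, and drops by at least $\rho'_{(i)}(z)$ at step $i$. Hence $\sum_i\rho'_{(i)}(z)\le Mp$.

The function $\rho_x$ depends only on $\sigma$, so it is the same in all $k$ factors. It has total mass at most $1$, and $\rho_x(E(\tau))\le1/20$. Now \eqref{eq:zeta} gives
\[
\frac12\le1-32Mp\le\prod_{i=1}^k\zeta_{\sigma,\tau_{i-1}}(x,y_i)\le\exp\Big(8Mp+\frac8{20}\Big)\le2 .
\]
This proves \eqref{eq:inv} and completes the construction.

\smallskip\noindent\emph{Step 4: the spread.}
Condition on a complete thin history $\sigma$, and stop the second process when it ceases to be thin. Each step is then taken from a thin history, so \eqref{eq:inv} applies to it. In particular $B^\circ\cap A=\emptyset$.

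Fix a stage, the history before it, and a set $Y\subseteq E$. We claim that the stopped process writes all of $Y$ in this stage with probability at most $(8p)^{|Y|}$. Let $B'$ have the admissible law named for the stage. When $S$ is the set of points written so far in the stage, put
\[
Z=8^{|Y\setminus S|}\,\Pr[\,Y\subseteq B'\mid S\subseteq B'\,].
\]
Initially $Z\le(8p)^{|Y|}$. Once $Y\subseteq S$ we have $Z=1$, and once $Z=0$ it stays $0$. So the claim follows if $Z$ is a supermartingale.

Suppose that $Z>0$ and $U=Y\setminus S\ne\emptyset$, and that $j$ points of the stage remain. Writing $y\in U$ multiplies $Z$ by $1/(8m'_S(y))$. Writing $y\notin U$ multiplies it by
\[
m'_{S\cup U}(y)/m'_S(y)=1-\rho'_{S,U}(y)/m'_S(y).
\]
By \eqref{eq:inv} and \eqref{eq:mass}, the expected factor is at most
\[
1+\frac{2|U|}{8j}-\frac1{2j}\sum_{y\notin E(\sigma)}\rho'_{S,U}(y)\le1+\frac{|U|}{4j}-\frac{3|U|}{8j}\le1 .
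\]
This proves the claim.

Finally, if $Y\subseteq B^\circ$, then each edge of $Y$ can be assigned to a stage in which it is written. There are at most $M^{|Y|}$ assignments. By the claim, applied stage by stage, each is realized with probability at most $(8p)^{|Y|}$.
\end{proof}

\begin{cor}\label{cor:coupling}
Fix $\gamma>0$. Any two processes with at most $p^{\gamma-1}$ stages each can be coupled so that their outputs are disjoint with probability at least $0.98$.
\end{cor}

\begin{proof}
Assigning edges to stages as above shows that $A$ is $p^\gamma$-spread. By Lemma~\ref{lem:thin}, it is thin with probability at least $0.99$. Given that it is, $B^\circ$ is $8p^\gamma$-spread, and $8p^\gamma\le p^{\gamma/2}$. So with conditional probability at least $0.99$ the set $B^\circ$ is thin, and then $B=B^\circ$ is disjoint from $A$.
\end{proof}

\section{A Lower Bound on the Number of Excluded Trees}\label{sec:excluded}

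Fix a forest $K$ with $t$ edges. A tree $A$ \emph{excludes} a tree $B\in\T[K]$ if $|A\cap B|<t$. In this section $\cA$ is a non-empty family of trees, each of which excludes some member of $\T[K]$, and $\cN$ is the set of members of $\T[K]$ excluded by some $A\in\cA$.

In \cite{FHIKLMP} it is enough to count the trees excluded by a single tree. In a sparse graph these can be an exponentially small part of $\T[K]$, so we need a bound that grows with $\cA$.

\begin{proposition}\label{prop:excluded}
We have $\mu(\cN\mid K)\ge\frac12\sqrt{\mu(\cA)}$.
\end{proposition}

We first show that a few common edges can be repaired at small cost.

\begin{lemma}\label{lem:repair}
Let $X$ be a forest and $J\ge0$. Let $\cN_0$ be the set of $B\in\T[K]$ such that $|(B\setminus K)\cap X|\le J$ and $(B\setminus K)\cap(A\setminus X)=\emptyset$ for some $A\in\cA$. Then $|\cN_0|\le n^{2J}|\cN|$.
\end{lemma}

\begin{proof}
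Let $B$ and $A$ be as in the statement, and let $B_A\in\T[K]$ be excluded by $A$. The forest $B\setminus(X\setminus K)$ contains $K$ and meets $A$ only inside $K$. Extend it to a spanning tree $B^*$ with edges of $B_A$. Then $B^*\cap A\subseteq B_A\cap A$, so $B^*\in\cN$.

We recover $B$ from $B^*$ by exchanging $j$ edges of $B^*$ for $j$ edges of $X$, for some $j\le J$. So each $B^*$ arises from at most $\sum_{j\le J}(n-1)^{2j}\le n^{2J}$ trees $B$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:excluded}]
Let $a=\mu(\cA)$, let $X$ be a kernel of $\cA$, and put $J=100p|X|$. Apply Theorem~\ref{thm:coupling} with $M=4$ to the following processes. The first draws one sample $A\setminus X$ from $\mu_X$. The second draws four samples $B_1\setminus K,\dots,B_4\setminus K$ from $\mu_K$.

By Lemmas~\ref{lem:kernel} and~\ref{lem:thin}, with probability at least $a/2$ we have $A\in\cA$ and $A\setminus X$ is thin. Condition on any such history. Then $B^\circ$ is $32p$-spread. So it is thin with probability at least $0.99$, and by Markov's inequality $|B^\circ\cap X|\le J$ with probability at least $0.68$. When both events occur, all four trees $B_i$ lie in $\cN_0$.

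Without the conditioning, the $B_i$ are independent and uniform in $\T[K]$. Hence $\mu(\cN_0\mid K)^4\ge a/4$, and so $\mu(\cN_0\mid K)\ge a^{1/4}/2$. By Lemma~\ref{lem:kernel} and \eqref{eq:small},
\[
n^{2J}\le\exp\Big(\frac{400\,p\log n}{\log(1/p)}\,\log\frac1a\Big)\le a^{-1/4}.
\]
Lemma~\ref{lem:repair} now gives the result.
\end{proof}

\section{Disjoint Trees for Spread Approximations}\label{sec:pairs}

The following statement takes the place of the spread lemma.

\begin{proposition}\label{prop:pair}
Fix a positive integer $\lambda$. For $h=1,2$, let $X_h$ be a forest and let $\cA_h\subseteq\T[X_h]$ satisfy $\mu(\cA_h\mid X_h)\ge p^\lambda/2$. Suppose that each edge outside $X_h$ lies in at most $2\sqrt p\,|\cA_h|$ members of $\cA_h$. Then there are $A_1\in\cA_1$ and $A_2\in\cA_2$ with $(A_1\setminus X_1)\cap(A_2\setminus X_2)=\emptyset$.
\end{proposition}

By Corollary~\ref{cor:coupling}, it suffices to find for each family a process with few stages that is likely to cover one of its members. Drawing trees blindly could take $p^{-\lambda}$ stages, which is too many. Our process instead looks ahead for small sets of edges that would help it, and uses noise to obtain one of them.

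Put
\[
\ell=2\lambda,\quad\gamma=\frac1{5\ell},\quad M=\lceil p^{\gamma-1}\rceil,\quad M_0=0,\quad M_i=2M+2M_{i-1}.
\]
Call a forest $X$ \emph{$i$-good} for a family $\cF\subseteq\T$ if there is a process with at most $M_i$ stages whose output, together with $X$, contains a member of $\cF$ with probability at least $1/2$. Members of $\cF$ are $i$-good for all $i$.

\begin{lemma}\label{lem:cover}
The following hold for every $\cF\subseteq\T$ and every forest $X$.
\begin{enumerate}
\item[$(\mathrm a_i)$] Let $1\le i\le\ell$. If $X$ is not $i$-good, then there is $H\subseteq E\setminus X$ with $|H|\le p^{-1/4}$ such that $\cF_H=\{T\in\cF:T\cap H=\emptyset\}$ satisfies $\mu(\cF_H\mid X)\le p^{i/2}/4$.
\item[$(\mathrm b_i)$] Let $0\le i\le\ell$. If no forest $X\cup S$ with $|S|\le i$ is $i$-good, then $\mu(\cF\mid X)\le p^{i/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement $(\mathrm b_0)$ is trivial. We show that $(\mathrm b_{i-1})\Rightarrow(\mathrm a_i)\Rightarrow(\mathrm b_i)$.

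\smallskip\noindent\emph{Proof of $(\mathrm a_i)$.}
In a \emph{trial}, we draw $T$ uniformly from $\T[X]$ and add the edges of $T\setminus X$ to $X$ in random order. This gives forests $X=X^0\subset X^1\subset\dots\subset T$. A \emph{shortcut at time $u$} is a set $S\subseteq E\setminus X^u$ with $|S|\le i$ such that $X^u\cup S$ is an $(i-1)$-good forest. Put $\eta=\sqrt p/4$.

Suppose first that, for every $H\subseteq E\setminus X$ with $|H|\le p^{-1/4}$, a trial has a shortcut disjoint from $H$ with probability at least $\eta$. Let $D=\lfloor p^{-1/4}/i\rfloor$, and consider the following process, which halts if one of its steps fails.
\begin{enumerate}
\item Run $M$ trials. As long as fewer than $D$ shortcuts have been collected, collect from each trial, if possible, one shortcut disjoint from all those collected before. (The empty set may be collected repeatedly.) The expected number of trials needed to collect $D$ shortcuts is at most $D/\eta\le4p^{-3/4}\le M/10$. So this step succeeds with probability at least $0.9$.
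\item Run $M$ stages of noise. Together they select edges independently, each with probability at least $p^\gamma/4$. So they cover one of the collected shortcuts $S$ with probability at least $1-\exp(-D(p^\gamma/4)^i)$. This is at least $0.9$, because $\gamma i\le1/5$.
\item Now $X$ and the edges written so far contain the corresponding $(i-1)$-good forest $X^u\cup S$. Run the process for this forest twice. With probability at least $3/4$ this covers a member of $\cF$.
\end{enumerate}
This process has at most $M_i$ stages and succeeds with probability more than $1/2$. So $X$ is $i$-good, contrary to assumption.

Hence there is $H\subseteq E\setminus X$ with $|H|\le p^{-1/4}$ such that a trial has a shortcut disjoint from $H$ with probability less than $\eta$. Let $u$ be the first time at which there is such a shortcut, with $u=\infty$ if there is none. This is a stopping time, and $\Pr[u<\infty]<\eta$. We have $u\ne0$, since the shortcuts at time $0$ are not random. If $T\in\cF$, then $u<\infty$, since $\emptyset$ is a shortcut at the end of the trial.

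Suppose that $u<\infty$. We claim that $\mu(\cF_H\mid X^u)\le p^{(i-1)/2}$. This is clear if $X^u$ meets $H$. Otherwise, if the claim fails, then by $(\mathrm b_{i-1})$ some forest $X^u\cup S$ with $S\subseteq E\setminus X^u$ and $|S|\le i-1$ is $(i-1)$-good for $\cF_H$. Members of $\cF_H$ avoid $H$, so $X^u\cup(S\setminus H)$ is also $(i-1)$-good for $\cF_H$, and hence for $\cF$. Then $(S\setminus H)\cup(X^u\setminus X^{u-1})$ is a shortcut at time $u-1$ that is disjoint from $H$. This contradicts the choice of $u$, and the claim follows.

Given the trial up to time $u$, the tree $T$ is uniform in $\T[X^u]$. Thus $\mu(\cF_H\mid X)\le\eta\,p^{(i-1)/2}=p^{i/2}/4$.

\smallskip\noindent\emph{Proof of $(\mathrm b_i)$.}
Let $f_j$ be the maximum of $\mu(\cF\mid X')$ over forests $X'\supseteq X$ with $|X'\setminus X|=j$, or $0$ if there are none. For $j\le i$, apply $(\mathrm a_i)$ to each such $X'$, and use \eqref{eq:cond} to count the members of $\cF$ through each edge of $H$. This gives
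\[
f_j\le p^{i/2}/4+p^{-1/4}\cdot p\,f_{j+1}.
\]
As $f_{i+1}\le1$, we obtain $f_0\le p^{i/2}/2+p^{3(i+1)/4}\le p^{i/2}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pair}]
A set $H\subseteq E\setminus X_h$ with $|H|\le p^{-1/4}$ meets at most a $2p^{1/4}$ fraction of the members of $\cA_h$. The other members have measure more than $p^\lambda/4$ in $\T[X_h]$. So by $(\mathrm a_\ell)$, the forest $X_h$ is $\ell$-good for $\cA_h$.

Run the corresponding process twice. With probability at least $3/4$, the output contains $A_h\setminus X_h$ for some $A_h\in\cA_h$. The number of stages is at most $2M_\ell\le2^{\ell+2}M\le p^{\gamma/2-1}$. Couple the processes for $h=1$ and $h=2$ by Corollary~\ref{cor:coupling}. With probability at least $0.48$, both succeed and their outputs are disjoint.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
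Let $\cF$ be a largest $t$-intersecting family, so that $\mu(\cF)\ge P_t\ge p^s$. Put $\lambda=3s$. Start with $\cF'=\cF$. As long as $\mu(\cF')\ge p^\lambda$, take a kernel $X$ of $\cF'$, put $\cF_X=\cF'[X]$, and remove $\cF_X$ from $\cF'$. Let $\mathcal S$ be the set of kernels obtained. It is non-empty, and its members have at most $2\lambda$ edges. The remainder $\cF'$ has measure less than $p^\lambda$.

We first show that $\mathcal S$ is $t$-intersecting. Let $X_1,X_2\in\mathcal S$, possibly equal. Let $\cA_1$ consist of the members of $\cF_{X_1}$ that avoid $X_2\setminus X_1$, and define $\cA_2$ symmetrically. By the spread property,
\[
|\cA_h|\ge(1-2\lambda\sqrt p)\,|\cF_{X_h}|\ge\tfrac12|\cF_{X_h}|.
\]
So Proposition~\ref{prop:pair} applies. It gives $A_1,A_2\in\cF$ with $A_1\cap A_2=X_1\cap X_2$, and hence $|X_1\cap X_2|\ge t$.

Suppose that no $t$ edges are common to all members of $\mathcal S$. Fix $X_0\in\mathcal S$, and for each $t$-subset $K$ of $X_0$ fix $X_K\in\mathcal S$ with $K\not\subseteq X_K$. Every $X\in\mathcal S$ contains such a $K$. It then also contains an edge of $X_K\setminus K$, because $|X\cap X_K|\ge t$. So there are at most $2\lambda4^\lambda$ sets of $t+1$ edges such that every kernel contains one of them. By \eqref{eq:cond},
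\[
\mu(\cF)\le2\lambda4^\lambda\,pP_t+p^{3s}<P_t,
\]
a contradiction. Thus some forest $K$ with $t$ edges lies in every kernel, and
\[
\mu(\cF\setminus\T[K])<p^{3s},\qquad P(K)\ge P_t-p^{3s}\ge p^s/2 .
\]
In particular $|\cF|\le(1+p)|\T[K]|$.

It remains to determine the structure of $\cF$. Let $\cA$ be the set of members of $\cF$ that exclude some member of $\T[K]$. It is disjoint from $\T[K]$, so $a=\mu(\cA)<p^{3s}$. The family $\cF^*=(\cF\setminus\cA)\cup\T[K]$ is $t$-intersecting. The trees excluded by members of $\cA$ lie in $\cF^*\setminus\cF$. If $a>0$, then Proposition~\ref{prop:excluded} gives
\[
\mu(\cF^*)-\mu(\cF)\ge\tfrac12P(K)\sqrt a-a\ge\sqrt a\,\big(p^s/4-p^{3s/2}\big)>0,
\]
which is impossible. So $\cA=\emptyset$. Then $\cF\subseteq\cF^*$, and as $\cF$ is largest, $\T[K]\subseteq\cF$.

Finally, let $A\in\cF\setminus\T[K]$. If $A$ contained no cut, then $(V,E\setminus A)$ would be connected, and we could extend $K$ to a spanning tree $B$ using edges outside $A$. Then $B\in\cF$ and $|A\cap B|=|A\cap K|<t$, a contradiction. Hence $A\in\block$.
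\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Apply Theorem~\ref{thm:main} with $t=s=1$. Since $\T[e]\cup\block$ is intersecting, a largest intersecting family contained in it equals it. Its measure is at least $P_1=R$ and at most $(1+R)R$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
The eigenvalues of $L$ are at most $2d$. For a forest $X$, the Gram determinant of the vectors $b_x$ with $x\in X$ is a positive integer. So Theorem~\ref{thm:BP} gives
\begin{equation}\label{eq:lower}
P(X)\ge(2d)^{-|X|}.
\end{equation}

(i) If $G$ is edge-transitive, then $R=(n-1)/|E|<2/d$. If its second eigenvalue is at most $d/2$, then $R\le2\|L^{-1}\|\le4/d$. For $d\ge32$, \eqref{eq:lower} gives $P_t\ge(4/d)^{2t}\ge R^{2t}$. So Theorem~\ref{thm:main} applies with $s=2t$ once $C_t$ is large.

(ii) Take an independent set of at least $n/(d+1)$ vertices. Let $N$ count those of its vertices all of whose edges lie in a uniformly random spanning tree. By \eqref{eq:lower}, $\EE N\ge n(2d)^{-d}/(d+1)$, which tends to infinity. The events counted concern disjoint sets of edges, so by the monotonicity of the ratio in \eqref{eq:cond} their pairwise covariances are at most $0$. Thus $\operatorname{Var}N\le\EE N$, and Chebyshev's inequality gives $\mu(\block)\ge\Pr[N>0]\to1$.
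\end{proof}

\section{Proof of Theorem \ref{thm:matroid}}\label{sec:matroid}

In this section $\T$ is the set of bases of a matroid of rank $r\ge2$, the number $p$ is as in Theorem~\ref{thm:matroid}, and \eqref{eq:small} is not assumed. We use three known results.

\begin{theorem}[\cite{AOV,BH}]\label{thm:logconcave}
For every matroid, the polynomial $g(z)=\sum_{B\in\T}\prod_{x\in B}z_x$ is log-concave on the positive orthant.
\end{theorem}

\begin{theorem}[Spread lemma \cite{ALWZ,FKNP}; see also \cite{IK}]\label{thm:spread}
There is a constant $C_2$ such that any two $q$-spread random sets of size at most $r$, with $q\le1/(C_2\log r)$, have possible values that are disjoint.
\end{theorem}

\begin{theorem}[Kupavskii {\cite[Theorem 14]{Kup}}]\label{thm:Kup}
Suppose that $P(S\cup U)\le q^{|U|}P(S)$ for all disjoint $S$ and $U$ with $|S|\le t$. Let $\mathcal S$ be a $t$-intersecting family of sets of size at most $k\le1/(48q)$, with no $t$ elements common to all of them. Then $\mu\big(\bigcup_{X\in\mathcal S}\T[X]\big)\le P_t/2$.
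\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:matroid}]
We begin with a standard consequence of log-concavity. Let $S$ be independent with $|S|\le t$, let $U$ be disjoint from $S$, and let $g$ be the polynomial of the contraction by $S$. Put $z_x=1/p$ for $x\in U$ and $z_x=1$ otherwise. The partial derivatives of $\log g$ at the all-ones vector $\mathbf 1$ are at most $p$, so Theorem~\ref{thm:logconcave} gives $g(z)\le\eu^{|U|}g(\mathbf 1)$. Hence
\begin{equation}\label{eq:matspread}
P(S\cup U)\le(\eu p)^{|U|}P(S).
\end{equation}
Now repeat the proof of Lemma~\ref{lem:kernel} with $2\eu p$ in place of $\sqrt p$. Every family of measure $a>0$ gets a kernel $X$ with $|X|\le\log_2(1/a)$, and its members containing $X$ are $2\eu p$-spread outside $X$.

Let $\cF$ be a largest $t$-intersecting family. Decompose it as in Section~\ref{sec:proof} until the remainder has measure less than $P_t^2/100$. The kernels have size at most $k=\lceil\log_2(100/P_t^2)\rceil$, and $48\eu pk\le1$ if $c$ is small. For two kernels $X_1$ and $X_2$, the families $\cA_h$ of Section~\ref{sec:proof} keep at least half of $\cF_{X_h}$, so they are $4\eu p$-spread outside $X_h$. Theorem~\ref{thm:spread} then shows that $|X_1\cap X_2|\ge t$. Since $\mu(\cF)\ge P_t$, Theorem~\ref{thm:Kup} with $q=\eu p$ gives a $t$-set $K$ common to all kernels. Thus
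\[
\mu(\cF\setminus\T[K])<P_t^2/100,\qquad P(K)\ge P_t/2 .
\]

Define $\cA$ and $\cF^*$ as in Section~\ref{sec:proof}, and suppose that $a=\mu(\cA)>0$. Let $X$ be a kernel of $\cA$. Consider the bases $B\in\T[K]$ for which $B\setminus K$ meets $A\setminus X$ for all $A\in\cA[X]$. They form less than a quarter of $\T[K]$. Otherwise, by \eqref{eq:matspread}, they would be $4\eu p$-spread outside $K$, contrary to Theorem~\ref{thm:spread}. By Markov's inequality, at most a quarter of the bases in $\T[K]$ have $|(B\setminus K)\cap X|>4p|X|$.

The proof of Lemma~\ref{lem:repair} is valid in any matroid, with $n=r+1$. Taking $J=4p|X|$, we get
\[
\mu(\cN\mid K)\ge\tfrac12(r+1)^{-8p\log_2(1/a)}\ge\tfrac12\sqrt a .
\]
So $\mu(\cF^*)-\mu(\cF)\ge P_t\sqrt a/4-a>0$, a contradiction. Hence $\cA=\emptyset$ and $\T[K]\subseteq\cF$. As in Section~\ref{sec:proof}, the complement of any $A\in\cF\setminus\T[K]$ is not spanning, so $A$ contains a cocircuit.
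\end{proof}

\section{Open Problems}

\subsection{Conjectures on the Threshold}
Our proof does not identify the constant in the threshold. For good expanders we expect that the blocking trees counted in Corollary~\ref{cor:threshold}(ii) are the only obstruction.

\begin{conj}
Fix $\varepsilon>0$. If $G$ is a simple $d$-regular graph with second eigenvalue $o(d)$ and $d\ge(1+\varepsilon)\log n/\log\log n$, then $\alpha(\Gamma(G))=(2+o(1))|\T|/d$.
\end{conj}

The coupling uses negative correlation, which fails in general matroids. This is why Theorem~\ref{thm:matroid} stops at the logarithmic threshold.

\begin{conj}
Theorem~\ref{thm:one} holds for the bases of every matroid of rank $n-1$, with $R$ the largest proportion of bases through one element.
\end{conj}

\subsection{Other Directions}
Can Theorem~\ref{thm:main} be extended to growing $t$, and is the assumption $P_t\ge R^s$ needed when $t\ge2$?

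For arbitrary families of $k$-sets, Theorem~\ref{thm:spread} gives two disjoint members once the spread parameter is below $c/\log k$. In the other direction, Lovett, Solomon, and Zhang~\cite{LSZ} found intersecting families with parameter $O(\log\log k/\log k)$; see also \cite{ALWZ}. Proposition~\ref{prop:pair} reaches the second order of magnitude only for large subfamilies of $\T(G)$, and we do not close the gap in general. It would be interesting to know whether a coupling like that of Section~\ref{sec:coupling} can do so.

\end{document}
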